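\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sg}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{\mathbf P}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\title{The real rank of long Gaussian tensors, including perfect formats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the real rank of a Gaussian $m\times n\times\ell$ tensor when $m$ and $n$ are large and comparable and $(1-(\log n)^{-11})mn\le\ell\le mn$. With probability tending to one it equals $\max\{\ell,\lceil mn\ell/(m+n+\ell-2)\rceil\}$. No format in this range is excluded. In particular, the result covers the perfect formats, where a general tensor has finitely many shortest complex decompositions and one has to show that one of them consists of real terms.

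For perfect formats we prove more: on the logarithmic scale, the number of real decompositions is at least the square root of the number of complex ones. For example, with high probability a Gaussian $n\times n\times(n-1)(n-2)$ tensor has real rank $n(n-2)$ and at least $2^{(1-o(1))n^3}$ real decompositions of this length.
\end{abstract}

\maketitle

\section{Introduction}

Almost all complex tensors of a given format have the same rank, the generic rank. The real rank of a \emph{Gaussian tensor}, that is, of a tensor with independent standard normal entries, can take several values with positive probability. These values are the \emph{typical ranks}, and the generic rank is the smallest of them \cite{Fri12}. This paper is about how likely the smallest value is.

\begin{definition}
Let $2\le m\le n$ and $\ell\le(m-1)(n-1)+1$. The \emph{expected rank} of the format $m\times n\times\ell$ is
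$$r(m,n,\ell):=\Big\lceil\frac{mn\ell}{m+n+\ell-2}\Big\rceil .$$
The format is \emph{perfect} if this fraction is an integer. For $(m-1)(n-1)+1<\ell\le mn$ we put $r(m,n,\ell):=\ell$.
\end{definition}

The real theory is best understood for $\ell\ge(m-1)(n-1)+1$. There the typical ranks lie in $\{\ell,\ell+1\}$ \cite{SMS17,BER24}, and Breiding, Eggleston and Rosana \cite{BER24} express their probabilities through the real points of a random linear section of the Segre variety. For smaller $\ell$ the span of the slices misses the Segre variety. As is pointed out in \cite[Section 3.2]{BER24}, the rank is then decided by special linear spaces containing this span, about which general position arguments say nothing. Our main theorem passes this threshold. It is proved in Section~\ref{sec:exact}.

\begin{theorem}\label{thm:rank}
Fix $A\ge1$, and consider the formats with
\begin{equation}\label{eq:range}
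m\le n\le Am,\qquad \big(1-(\log n)^{-11}\big)mn\le\ell\le mn .
\end{equation}
For a Gaussian tensor $T\in\R^{m\times n\times\ell}$ we have
$$\Prob\{\mathrm{rank}_\R(T)=r(m,n,\ell)\}\longrightarrow1\qquad\text{as }n\to\infty,$$
uniformly over all these formats.
\end{theorem}

The probability need not equal one: for even $m,n$ and $\ell=(m-1)(n-1)+1$ there are two typical ranks \cite[Section 3.2]{BER24}. Nor does the conclusion hold for all large formats. Exact rank probabilities are known for the perfect formats $2\times n\times n$ \cite{Ber13,BF11}, and there the probability of the generic rank tends to zero. That the complex generic rank equals the expected rank is classical for many formats \cite{Str83,Lic85,AOP09}. We do not assume it; for large formats in the range \eqref{eq:range} it follows from Theorem~\ref{thm:rank}.

Perfect formats are the hardest case, because no parameter is left over with which to make a decomposition real. For comparison, Buczy\'nski and Micha{\l}ek \cite{BM26} recently bounded the real rank of all tensors with three comparable sides by the expected rank plus $O(n^{3/2})$. They use a decomposition of zero at which the addition map is a submersion. In a perfect format no such decomposition has the expected length, since the differential is square and rescaling lies in its kernel. To our knowledge, the real rank of a large Gaussian tensor had not been determined for any infinite family of perfect formats with $m\le n\le\ell\le(m-1)(n-1)$.

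Our second theorem, proved in Section~\ref{sec:count}, counts decompositions. Decompositions are unordered sets of rank-one terms, and a real decomposition is one in which every term is real. Write $D:=\binom{m+n-2}{m-1}$ for the degree of the Segre variety.

\begin{theorem}\label{thm:count}
Consider the perfect formats satisfying \eqref{eq:range}, and let $r=r(m,n,\ell)$. As $n\to\infty$, the following hold uniformly.
\begin{enumerate}
\item A general complex tensor has at most $D^{(1+o(1))r}$ decompositions of length $r$.
\item With probability tending to one, a Gaussian tensor has at least $D^{(1/2-o(1))r}$ real decompositions of length $r$.
\end{enumerate}
\end{theorem}

This is a lower bound of the type of the square root law of Shub and Smale \cite{SS93}, but it holds with high probability rather than on average.

\begin{example}
The format $n\times n\times(n-1)(n-2)$ is perfect with expected rank $n(n-2)$. For $n=4$, numerical computations give $62$ complex decompositions \cite{HOOS19}. For large $n$ there are at most $4^{(1+o(1))n^3}$, and with high probability at least $2^{(1-o(1))n^3}$ of them are real.
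\end{example}

The proof starts from the observation in \cite[Section 5]{BER24} that a random linear section of the Segre variety of complementary dimension has very many real points on average. For comparable $m$ and $n$ this average is exponential in $n$. We use the surplus to pay for additional equations: a random linear space of somewhat larger codimension contains no rank-one matrix, but it passes extremely close to a great many. In Section~\ref{sec:near} we select an approximate basis among them. In Section~\ref{sec:exact} we move the linear space, keeping the slices inside it, until this basis becomes exact. The main difficulty is that the linearization of the last step can be a square matrix, whose smallest singular value we have to bound.

The method has limits. It does not reach cubical formats, and it does not decide whether larger typical ranks exist. It also requires $m$ to grow, whereas the heuristic in \cite[Section 5]{BER24} concerns fixed $m$. We have not optimized the exponent $11$.

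\section{Preliminaries on Rank and Gaussian Matrices}

Throughout, $n$ is large, \eqref{eq:range} holds and $\lambda:=\log n$. The constant $C$ may change from line to line. It depends only on $A$, as do all implied constants. \emph{With high probability} (w.h.p.) means with probability $1-o(1)$, uniformly in the format. We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|$ for the operator norm, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values.

\subsection{A Polynomial System for the Rank}\label{sec:system}
We use the following description of rank.

\begin{theorem}[{\cite[Theorem 2.4]{Fri12}}]\label{thm:friedland}
The rank of $T\in\R^{m\times n\times\ell}$ is the least number of real rank-one matrices whose span contains the $\ell$ slices of $T$.
\end{theorem}

The slices of a Gaussian tensor span a uniformly distributed $\ell$-dimensional subspace $L\subset\R^{m\times n}$. Put $s:=m+n-2$, so that $(m-1)(n-1)+1=mn-s$. For $\ell>mn-s$, the probability of rank $\ell$ equals the probability that $L$ contains a real rank-one matrix \cite[Theorem 1.3]{BER24}. Since $L$ contains a uniform subspace of dimension $mn-s$, this case of Theorem~\ref{thm:rank} follows from the case $\ell=mn-s$.

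So assume $\ell\le mn-s$ and let $r:=r(m,n,\ell)$. The tensors of rank less than $r$ form a set of dimension at most $(r-1)(\ell+s)<mn\ell$. Hence only the upper bound on the rank needs proof. Define
$$c:=mn-r=\Big\lfloor\frac{mns}{\ell+s}\Big\rfloor,\qquad d:=c-s,\qquad k:=\Big\lceil\frac{rd}{c}\Big\rceil .$$
By \eqref{eq:range},
\begin{equation}\label{eq:sizes}
0\le d\le 3n\lambda^{-11},\qquad c\asymp n,\qquad r\asymp n^2,\qquad k\asymp nd .
\end{equation}
The inequality $r(\ell+s)\ge mn\ell$ is equivalent to $c(r-\ell)\ge rd$, so $\ell\le r-k$. Deleting slices does not increase the rank, so we may assume $\ell=r-k$. For a perfect format this is automatic, and then $ck=rd$.

Let $K:\R^{m\times n}\to\R^c$ and $Y:\R^{m\times n}\to\R^k$ be independent standard Gaussian linear maps. We realize the uniform subspace as $L=\ker K\cap\ker Y$. We look for a matrix $X\in\R^{c\times k}$ and linearly independent real rank-one matrices $z_1,\dots,z_r$ with
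\begin{equation}\label{eq:system}
(K+XY)z_i=0,\qquad i=1,\dots,r .
\end{equation}
Almost surely $(K,Y)$ is surjective, so $\ker(K+XY)$ has dimension $r$ for every $X$. This kernel contains $L$, and \eqref{eq:system} says that it is spanned by the $z_i$. By Theorem~\ref{thm:friedland}, such a solution shows that the rank is at most $r$.

\subsection{Gaussian Matrices and Nets}
We recall some standard estimates.
\begin{enumerate}[(G1)]
\item With probability at least $1-2e^{-u^2/2}$, all singular values of a standard Gaussian $p\times p'$ matrix, $p\ge p'$, are within $\sqrt{p'}+u$ of $\sqrt p$. With probability at least $1-2e^{-u^2}$, a matrix with $p$ independent uniform unit rows in $\R^m$ has norm at most $C(\sqrt p+\sqrt m+u)/\sqrt m$. See \cite[Corollary 5.35 and Theorem 5.39]{Ver12}.
\item A standard Gaussian $p\times p$ matrix satisfies $\Prob\{\sigma_p\le u\}\le Cu\sqrt p$ \cite{SST06}. For $1\le h\le p/2$ it satisfies $\sigma_{p-h+1}\le Ch/\sqrt p$ with probability at least $1-Ce^{-h^2/C}$ \cite[Theorem 1.2]{Sza91}.
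\item If $\sigma_p(B)\ge\omega$ and $g$ is a standard Gaussian vector, then $\Prob\{|Bg-v|\le u\}\le(u/\omega)^p$ for every $v$. This follows from the singular value decomposition.
\item In dimensions bounded by $n^{O(1)}$, each of the following sets has an $\eta$-net of size $(n^{O(1)}/\eta)^N$, for $0<\eta<1$: the unit ball of $\R^N$; the $p\times p'$ matrices of rank at most $t$ and norm at most one, with $N=t(p+p')$; the $t$-dimensional subspaces of $\R^p$, with $N=t(p-t)$. For matrices, discretize a factorization. For subspaces, use that each is the graph over some coordinate subspace of a matrix with entries in $[-1,1]$.
\end{enumerate}

\section{Rank-one matrices near a random linear space}\label{sec:near}

Let $\Sg:=\{a\otimes b\mid a\in S^{m-1},\,b\in S^{n-1}\}$, with the probability measure $dx$ induced by independent uniform $a$ and $b$. We study the points of $\Sg$ that are close to the $r$-dimensional space $W:=\ker K$.

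\subsection{A Random Measure on the Segre Variety}
Put $\eps:=\exp(-\lambda^8)$ and $\theta:=(1+\eps^2)^{-1}$, and define
$$w(y):=(1+\eps^{-2})^{c/2}\exp\Big(-\frac{|y|^2}{2\eps^2}\Big),\qquad \mu(dx):=w(Kx)\,dx .$$
Thus $w$ is the density of $N(0,(1-\theta)I_c)$ with respect to $N(0,I_c)$. For a tuple $\mathbf x\in\Sg^q$ with Gram matrix $\Gamma$, a Gaussian integral gives
\begin{equation}\label{eq:Z}
Z(\mathbf x):=\E\prod_{i=1}^qw(Kx_i)=\det\big(\theta\Gamma+(1-\theta)I\big)^{-c/2}\le(\det\Gamma)^{-c/2}.
\end{equation}
The inequality uses the concavity of $\log\det$ and $\det\Gamma\le1$.

For standard Gaussian $y$ we have $\E\, w(y)e^{\langle u,y\rangle-|u|^2/2}=e^{-\theta|u|^2/2}$. Hence the Hermite expansion of $w$ is
$$w=\sum_{j\ge0}w_j,\qquad w_j(y)=\frac{(-\theta/2)^j}{j!}\,{:}|y|^{2j}{:}\,,$$
where the colons denote the Wick product \cite[Chapter 3]{Jan97}. For $x,x'\in\Sg$ and $\rho=\langle x,x'\rangle$, formula \eqref{eq:Z} reads $Z(x,x')=(1-\theta^2\rho^2)^{-c/2}$. Comparing powers of $\theta$ gives
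\begin{equation}\label{eq:pair}
\E\, w_j(Kx)w_j(Kx')=\frac{(c/2)_j}{j!}(\theta\rho)^{2j},
\end{equation}
where $(\cdot)_j$ is the rising factorial. Let $\gamma_j$ be the integral of \eqref{eq:pair} over $\Sg^2$.

\begin{lemma}\label{lem:series}
For $1\le J\le6$ we have $\sum_{j\ge J}j^2\gamma_j=O(n^{-J})$.
\end{lemma}
\begin{proof}
The moments of a coordinate on the sphere give
\begin{equation}\label{eq:moments}
\int\rho^{2j+2}=\frac{(2j+1)^2}{(m+2j)(n+2j)}\int\rho^{2j}.
\end{equation}
Therefore $\gamma_0=1$ and
$$\frac{\gamma_{j+1}}{\gamma_j}\le\theta^2\frac{(c+2j)(2j+1)}{(m+2j)(n+2j)}
=\theta^2\Big(1-\frac{mn-c-2j(d-1)}{(m+2j)(n+2j)}\Big).$$
This ratio is $O(1/n)$ for $j\le6$ and at most $1-1/(18A)$ for $j\le n$. So the terms with $J\le j\le n$ contribute $O(n^{-J})$, and $\gamma_n\le e^{-n/C}$. For $j\ge n$ the ratio is at most $\theta^2(1+d/j)$, whence $\gamma_j\le2\gamma_nj^d\theta^{2j}$. Since $1-\theta^2\ge\eps^2$,
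$$\sum_{j\ge n}j^2\gamma_j\le 2e^{-n/C}(d+2)!\,\eps^{-2(d+3)} .$$
By \eqref{eq:sizes} this is exponentially small in $n$.
\end{proof}

The next proposition shows that $\mu$ is not concentrated near any hyperplane of $W$. We regard $x\in\Sg$ as a vector in $\R^{mn}$ and set $M:=\int xx^T\,\mu(dx)$.

\begin{proposition}\label{prop:span}
The following event $\mathcal G$ holds w.h.p.: $K$ is surjective, $\|K\|\le2n$, $\mu(\Sg)\le2$, and
$$\langle f,Mf\rangle\ge\frac{|f|^2}{2mn}\qquad\text{for all }f\in W .$$
\end{proposition}
\begin{proof}
The bound on $\|K\|$ is (G1). The variable $\mu(\Sg)$ has mean one and variance $\sum_{j\ge1}\gamma_j=O(1/n)$. Write $M=\sum_jM_j$ with $M_j:=\int xx^Tw_j(Kx)\,dx$. Then $M_0=I/(mn)$, and it suffices to show that the remaining terms contribute $o(n^{-2})$ on $W$.

\emph{The terms $j\ge3$.} They are orthogonal in $L^2$. By \eqref{eq:pair}, \eqref{eq:moments} and Lemma~\ref{lem:series},
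$$\E\Big|\sum_{j\ge3}M_j\Big|^2\le\sum_{j\ge3}\frac{(2j+1)^2}{mn}\gamma_j=O(n^{-5}).$$

\emph{The term $j=2$.} With $\rho_{ij}=\langle x_i,x_j\rangle$ we have
$$\E\tr M_2^4=(\theta^2/8)^4\int_{\Sg^4}\rho_{12}\rho_{23}\rho_{34}\rho_{41}\;\E\prod_{i=1}^4{:}|Kx_i|^4{:}\,.$$
The last product contains eight factors $|Kx_i|^2$. Wick's formula expresses its expectation as a bounded number of terms, one for each pairing of the sixteen Gaussian factors in which no pair lies within a single index $i$. A pairing joins the eight factors $|Kx_i|^2$ into $\nu$ cycles, each of length at least two. It contributes $c^\nu$ times a monomial of degree eight in the $\rho_{ij}$, $i\ne j$.

By H\"older's inequality, a monomial of degree twelve in these variables has integral $O(n^{-12})$. So the terms with $\nu\le3$ contribute $O(n^{-9})$. If $\nu=4$, the monomial of degree eight is a square, and the whole integrand is odd in $\rho_{12}$. The variables $\sqrt m\langle a_i,a_j\rangle$ and $\sqrt n\langle b_i,b_j\rangle$, $i<j$, converge jointly, with all moments, to independent standard Gaussians. So in this case the integral of the monomial is $o(n^{-12})$. Altogether $\E\tr M_2^4=o(n^{-8})$, and $\|M_2\|=o(n^{-2})$ w.h.p.

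\emph{The term $j=1$.} Put $\kappa:=m(m+2)n(n+2)$. For $f,U\in\R^{m\times n}$, the fourth moments on the two spheres give
$$\kappa\int\langle f,x\rangle^2\langle U,x\rangle^2dx=mn|f|^2+2\langle f,U\rangle^2+\langle f,H(U)f\rangle,$$
where the symmetric operator $H(U)$ is defined by
$$\langle f,H(U)f\rangle=(|U|^2-mn)|f|^2+2|fU^T|^2+2|f^TU|^2+2\tr(fU^TfU^T).$$
We have $\|H(U)\|\le\big||U|^2-mn\big|+6\|U\|^2$, so $\E\|H(U)\|^2=O(n^2)$ for Gaussian $U$. Let $U_1,\dots,U_c$ be the rows of $K$ and $S:=\sum_i(H(U_i)-\E H(U_i))$. Symmetrization and the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tro15} give
$$\E\|S\|\le C\sqrt{\lambda}\,\Big(\sum_i\E\|H(U_i)\|^2\Big)^{1/2}=O(n^{3/2}\sqrt\lambda).$$
For $f\in W$ all $\langle f,U_i\rangle$ vanish, so
$$\langle f,M_1f\rangle=-\frac{\theta}{2\kappa}\big(\langle f,Sf\rangle-2c|f|^2\big).$$
W.h.p.\ this is $o(n^{-2})|f|^2$ for all $f\in W$.
\end{proof}

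\subsection{Choosing an Approximate Basis}
Suppose that $\mathcal G$ holds. Let $\bar x$ be the orthogonal projection of $x$ to $W$, written in an orthonormal basis, and let $M_W:=\int\bar x\bar x^T\mu(dx)$. Given $K$, and independently of $Y$, we draw $x_i=a_i\otimes b_i$, $i=1,\dots,r$, from the probability measure
\begin{equation}\label{eq:dpp}
\frac{\det(\bar x_1,\dots,\bar x_r)^2}{r!\,\det M_W}\;\mu(dx_1)\cdots\mu(dx_r).
\end{equation}
This is the determinantal process with projection kernel $\bar x^TM_W^{-1}\bar x'$; see \cite{HKPV06}. Its $q$-point intensity with respect to $\mu^{\otimes q}$ is the $q\times q$ determinant of the kernel. By Hadamard's inequality and Proposition~\ref{prop:span}, this intensity is at most $(2mn)^q$.

For $\mathbf x\in\Sg^q$, let $\Prob_{\mathbf x}$ be the law of $K$ reweighted by $\prod_iw(Kx_i)/Z(\mathbf x)$. Under $\Prob_{\mathbf x}$, the restriction of $K$ to the orthogonal complement of the span of $\mathbf x$ is standard Gaussian, and it is independent of the restriction to the span. For any measurable property $\mathcal B$ of $K$ and $q$ points, the bound on the intensity gives
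\begin{equation}\label{eq:transfer}
\Prob\{\mathcal G\text{ holds and some $q$ of the sampled points have }\mathcal B\}
\le(2mn)^q\int_{\Sg^q}Z(\mathbf x)\Prob_{\mathbf x}(\mathcal B)\,d\mathbf x .
\end{equation}

The tangent space of $\Sg$ at $x_i$ is $\mathcal T_i=(a_i\otimes b_i^\perp)\oplus(a_i^\perp\otimes b_i)$, which has dimension $s$. Let $P_i:=(K\mathcal T_i)^\perp\subset\R^c$, and let $\pi_i$ be the orthogonal projection onto $P_i$. The space $P_i$ records the equations at $x_i$ that cannot be corrected, to first order, by moving $x_i$.

\begin{proposition}\label{prop:basis}
W.h.p.\ the following hold for all $i\ne j$.
\begin{enumerate}[\rm(P1)]
\item $|Kx_i|\le n\eps$.
\item The Gram matrix of $x_1,\dots,x_r$ is at least $n^{-6}I$.
\item $|\langle a_i,a_j\rangle|\le\lambda/\sqrt n$ and $|\langle b_i,b_j\rangle|\le\lambda/\sqrt n$.
\item $|K\tau|\ge n^{-4}|\tau|$ for $\tau\in\mathcal T_i$. In particular, $\dim P_i=d$.
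\item $\|\pi_i\pi_j\|\le C\lambda^{-4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Under $\Prob_{x_1}$, the vector $Kx_1$ has law $N(0,(1-\theta)I)$, and $K|_{\mathcal T_1}$ is standard Gaussian. So (P1) and (P4) follow from \eqref{eq:transfer} with $q=1$, using (G2) for an $s\times s$ submatrix.

For (P2) we use an identity known from volume sampling \cite{AB13}. Let $B=(\bar x_1,\dots,\bar x_r)$. The square of a cofactor of $B$ integrates against $\mu^{\otimes r}$ to $\mu(\Sg)(r-1)!$ times the corresponding principal minor of $M_W$. By Cramer's rule, on $\mathcal G$,
$$\E\big[\,|B^{-1}|^2\mid K\big]=\mu(\Sg)\tr M_W^{-1}\le4n^4 .$$
The Gram matrix is at least $B^TB$, so (P2) follows from Markov's inequality.

The pairs in $\Sg^2$ violating (P3) have measure at most $Ce^{-\lambda^2/C}$. Expand $Z(x,x')$ as the sum of the terms \eqref{eq:pair}. Over these pairs, the terms $j\le5$ have integral at most $Cn^5e^{-\lambda^2/C}$. The other terms have integral $O(n^{-6})$ by Lemma~\ref{lem:series}. Now apply \eqref{eq:transfer} with $q=2$.

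For (P5), fix a pair $\mathbf x=(x_1,x_2)$ satisfying (P3). Then $Z(\mathbf x)\le2$, so it suffices to show that (P5) fails with $\Prob_{\mathbf x}$-probability $o(n^{-4})$. For $i=1,2$ let
$$V_i:=\big(a_i\otimes\{b_1,b_2\}^\perp\big)\oplus\big(\{a_1,a_2\}^\perp\otimes b_i\big)\subset\mathcal T_i .$$
These spaces have dimension $s-2$ and are orthogonal to $x_1$ and $x_2$. In matching orthonormal bases, their matrix of inner products is a diagonal matrix $\Delta$ with $\|\Delta\|\le\lambda/\sqrt n$. Therefore
$$K|_{V_2}(I-\Delta^2)^{-1/2}=G+B',\qquad B':=K|_{V_1}\Delta(I-\Delta^2)^{-1/2},$$
where $G$ is standard Gaussian and independent of $K|_{V_1}$. Condition on $K|_{V_1}$, and split $\R^c$ into $KV_1$ and its orthogonal complement. The complement has dimension $d+2$ and contains $P_1$. Accordingly $G$ splits into a square matrix $G_1$ and an independent matrix $G_0$ with $d+2$ rows, while $B'$ takes values in $KV_1$.

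Put $h:=\lceil n\lambda^{-8}\rceil$. Let the columns of $V$ be the right singular vectors of $G_1$ for its $h$ smallest singular values. By (G1) and (G2), with probability at least $1-Ce^{-h/C}$,
$$\|G_1V\|\le Ch/\sqrt n,\qquad\|B'\|\le C\lambda,\qquad\sigma_{d+2}(G_0V)\ge\sqrt h/2 .$$
A unit vector $\xi=(\xi_1,\xi_0)\in P_2$ satisfies $\xi_0^TG_0V=-\xi_1^T(G_1+B')V$. Hence $|\pi_1\xi|\le|\xi_0|\le C\sqrt{h/n}\le C\lambda^{-4}$.
\end{proof}

\subsection{A Quantitative General Position Statement}
The spaces $P_1,\dots,P_r$ are strongly dependent, since they all come from the one map $K$. We show that they are nevertheless transversal to every subspace of small dimension, with few exceptions. Put
$$\delta:=\exp(-\lambda^6),\qquad\eta:=\delta^{3/2}.$$

\begin{proposition}\label{prop:gp}
Let $d\ge1$. W.h.p., for every $1\le t\le100d$ and every $t$-dimensional subspace $R\subset\R^c$, fewer than $100c$ indices $i$ satisfy
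\begin{equation}\label{eq:bad}
\sigma_{\lceil t/100\rceil}(\pi_i|_R)<\eta .
\end{equation}
\end{proposition}
\begin{proof}
Fix $t$ and put
$$p:=\lceil t/100\rceil,\quad d':=d-p+1,\quad t':=t-p+1,\quad q:=\lceil100c/d'\rceil,\quad N:=qd't' .$$
Then $q\le100c$ and $t'\ge0.99t$, so
\begin{equation}\label{eq:params}
tc\le N/99,\qquad qd'(p-1)\le N/99 .
\end{equation}
Let $\mathcal B$ be the following property of $K$ and $q$ points: $\|K\|\le2n$, the points satisfy (P2)--(P5), and for some $t$-dimensional $R$ all of them satisfy \eqref{eq:bad}. We show that the right-hand side of \eqref{eq:transfer} is at most $e^{-n}$. Summing over $t$ and using Proposition~\ref{prop:basis} then finishes the proof.

\emph{Step 1: the weights.} Let $\mathbf x\in\Sg^q$ satisfy (P2) and (P3). Its Gram matrix has $|\Gamma-I|^2=O(\lambda^4)$. We have $\tr(\Gamma-I)=0$, and $u-1-\log u\le C\lambda(u-1)^2$ for $u\ge n^{-6}$. Hence $-\log\det\Gamma=O(\lambda^5)$, and by \eqref{eq:Z},
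\begin{equation}\label{eq:weight}
(2mn)^qZ(\mathbf x)\le\exp(O(n\lambda^5)).
\end{equation}
By (G1), all tuples outside a set of measure $\exp(-n\lambda^6/C)$ satisfy
\begin{equation}\label{eq:frames}
\Big\|\sum_{i\le q}a_ia_i^T\Big\|\le\lambda^6,\qquad\Big\|\sum_{i\le q}b_ib_i^T\Big\|\le\lambda^6 .
\end{equation}
By \eqref{eq:weight} the exceptional tuples are negligible. It remains to prove $\Prob_{\mathbf x}(\mathcal B)\le\exp(-n\lambda^6/C)$ for a fixed tuple satisfying (P2), (P3) and \eqref{eq:frames}.

\emph{Step 2: linearization.} Let $\Pi$ be the orthogonal projection onto $\{x_1,\dots,x_q\}^\perp$. Under $\Prob_{\mathbf x}$ we can write $K=K^0+\delta G\Pi$, where $G$ is standard Gaussian and independent of $K^0$. By (G1) we may assume $\|G\|\le3n$, at the cost of an event of probability $2e^{-n^2/C}$. If $\mathcal B$ holds, then $\|K^0\|\le3n$, and $K^0$ satisfies (P4) and (P5) up to a factor of two. We condition on such a $K^0$. Let $P_i^0:=(K^0\mathcal T_i)^\perp$, and let $\tau_i:\R^c\to\mathcal T_i$ be the pseudoinverse of $K^0|_{\mathcal T_i}$.

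Write a unit vector in $P_i$ as $\xi+\zeta$, with $\xi\in P_i^0$ and $\zeta\in K^0\mathcal T_i$. For all $\tau\in\mathcal T_i$ we have $\langle\zeta,K^0\tau\rangle=-\delta\langle\xi+\zeta,G\Pi\tau\rangle$. It follows that $|\zeta|\le n^{O(1)}\delta$ and that, for unit $u\in\R^c$,
$$\langle\xi+\zeta,u\rangle=\langle\xi,u\rangle-\delta\langle\xi,G\Pi\tau_i(u)\rangle+O(n^{O(1)}\delta^2).$$
Inequality \eqref{eq:bad} provides a $d'$-dimensional subspace of $P_i$ on which the projection to $R$ has norm less than $\eta$. Projecting it to $P_i^0$, we get a $d'$-dimensional subspace $Q_i\subset P_i^0$ with
\begin{equation}\label{eq:linear}
\big|\langle\xi,u\rangle-\delta\langle\xi,G\Pi\tau_i(u)\rangle\big|\le C\eta|\xi||u|\qquad(\xi\in Q_i,\ u\in R,\ i\le q).
\end{equation}
After increasing $C$, we may take $R,Q_1,\dots,Q_q$ from $\eta$-nets that do not depend on $G$. By (G4) and \eqref{eq:params}, there are at most $(n^{O(1)}/\eta)^{N/40}$ choices.

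Fix a choice for which \eqref{eq:linear} can hold with $\|G\|\le3n$. Then the projection from $R$ to $Q_i$ has norm at most $1/2$. Choose a $t'$-dimensional subspace $R_i\subset R$ orthogonal to the $(p-1)$-dimensional space $P_i^0\cap Q_i^\perp$. For $u\in R_i$ we get $|K^0\tau_i(u)|\ge|u|/2$, and so $|\tau_i(u)|\ge|u|/(6n)$. For each $i$, let $\xi$ and $\tau$ run through orthonormal bases of $Q_i$ and $\tau_i(R_i)$. This gives $N$ triples $(i,\xi,\tau)$. By \eqref{eq:linear}, each of the $N$ Gaussian variables $\langle G,\xi\otimes\Pi\tau\rangle$ lies in a prescribed interval of length $Cn\delta^{1/2}$.

\emph{Step 3: most of these variables are nearly independent.} We claim that the matrix with columns $\xi\otimes\Pi\tau$ has at least $N/2$ singular values that are at least $1/2$.

Let $\Pi_j$ be the orthogonal projection onto $\mathcal T_j$. It is bounded above by $a_ja_j^T\otimes I+I\otimes b_jb_j^T$, so $\|\sum_j\Pi_j\|\le2\lambda^6$ by \eqref{eq:frames}. For a fixed triple $(i,\xi,\tau)$, property (P5) gives
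$$\sum_{(j,\xi',\tau'):\,j\ne i}\langle\xi,\xi'\rangle^2\langle\tau,\tau'\rangle^2\le C\lambda^{-8}\sum_j|\Pi_j\tau|^2\le C\lambda^{-2}.$$
So the Gram matrix of the vectors $\xi\otimes\tau$ has squared Frobenius distance $o(N)$ from the identity. All but $o(N)$ singular values of the matrix with these columns are therefore at least $3/4$.

Next, $\Gamma$ has $O(\lambda^4)$ eigenvalues below $1/2$. Hence $I-\Pi\preceq2\sum_jx_jx_j^T+\Pi'$ for an orthogonal projection $\Pi'$ of rank $O(\lambda^4)$. A unit vector $\tau=a_i\otimes v+u\otimes b_i\in\mathcal T_i$ is orthogonal to $x_i$. By (P3) and \eqref{eq:frames},
$$\sum_j\langle\tau,x_j\rangle^2\le\frac{2\lambda^2}{n}\sum_{j\ne i}\big(\langle v,b_j\rangle^2+\langle u,a_j\rangle^2\big)\le\frac{2\lambda^8}{n}.$$
Using \eqref{eq:sizes} and $N\ge99c$, we obtain
$$\sum_{(i,\xi,\tau)}|\tau-\Pi\tau|^2\le\frac{4\lambda^8}{n}N+d'\tr\Big(\Pi'\sum_i\Pi_i\Big)=o(N)+O(d\lambda^{10})=o(N).$$
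So replacing $\tau$ by $\Pi\tau$ is a perturbation with only $o(N)$ singular values above $1/4$. The claim follows from Weyl's inequalities.

By the claim and (G3), each choice from the nets satisfies \eqref{eq:linear} with probability at most $(n^{O(1)}\delta^{1/2})^{N/2}$. The sum over all choices is at most
$$\big(n^{O(1)}\delta^{1/4-3/80}\big)^N\le\delta^{N/5}\le\exp(-n\lambda^6).\qedhere$$
\end{proof}

\section{From approximate to exact decompositions}\label{sec:exact}

In this section we fix $K$ and $x_1,\dots,x_r$ satisfying the conclusions of Propositions~\ref{prop:span}, \ref{prop:basis} and \ref{prop:gp}. The remaining randomness is that of $Y$. Put $y_i:=Yx_i\in\R^k$. If we linearize \eqref{eq:system} at $X=0$, $z_i=x_i$, and eliminate the motions of the points, we are left with the map
$$J:\R^{c\times k}\to P_1\oplus\dots\oplus P_r,\qquad JX=(\pi_iXy_i)_{i\le r},\qquad J^T\xi=\sum_i\xi_iy_i^T .$$
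The source has dimension $ck$, and the target has dimension $rd\le ck$. In a perfect format $J$ is square.

\begin{proposition}\label{prop:J}
Let $d\ge1$. Then w.h.p.\ $\sigma_{rd}(J)\ge\exp(-C\lambda^7)$.
\end{proposition}

The rows of the matrix $(y_1,\dots,y_r)$ are independent Gaussian vectors whose covariance is the Gram matrix of the $x_i$. By (P2) we can therefore write
\begin{equation}\label{eq:noise}
y_i=y_i^0+n^{-3}g_i ,
\end{equation}
where $g_1,\dots,g_r$ are independent standard Gaussian vectors, independent of $(y_1^0,\dots,y_r^0)$. We work on the event $\|Y\|\le3n$, which holds w.h.p.\ and implies $\|J\|\le n^{O(1)}$.

\subsection{Approximate Null Vectors}
We first rule out structured null vectors by net arguments, in the spirit of \cite{RV08}. Throughout this subsection $d\ge1$.

\begin{lemma}\label{lem:right}
There is $\omega_*\ge\exp(-C\lambda^7)$ such that w.h.p.\ every $X$ with $|X|=1$ and $|JX|\le\omega_*$ has $\sigma_{100d}(X)\ge\omega_*$.
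\end{lemma}
\begin{proof}
Put $t_j:=\min\{2^{j-1},100d\}$ and $\omega_j:=\eta^{3j}$. Let $j_*=O(\lambda)$ be the first index with $t_j=100d$, and let $\omega_*:=\omega_{j_*}$. Every unit $X$ has $\sigma_1(X)\ge c^{-1/2}\ge\omega_1$. So a counterexample satisfies, for some $j<j_*$ and $t:=t_j$,
$$\sigma_t(X)\ge\omega_j,\qquad\sigma_{t_{j+1}}(X)<\omega_{j+1},\qquad|JX|\le\omega_{j+1}.$$
By (G4) it lies within $n^{O(1)}\omega_{j+1}$ of a member $X_0$ of a fixed net of matrices of rank at most $2t$. This net has size
$$(n^{O(1)}/\omega_{j+1})^{2t(c+k)}\le\eta^{-C\lambda t(c+k)}=\eta^{-o(rt)}.$$
We have $\sigma_t(X_0)\ge\omega_j/2$ and $|JX_0|\le n^{O(1)}\omega_{j+1}$.

Fix $X_0$ with $\sigma_t(X_0)\ge\omega_j/2$, and apply Proposition~\ref{prop:gp} to the span of its first $t$ left singular vectors. For at least $r/2$ indices $i$, the matrix $\pi_iX_0$ has $\lceil t/100\rceil$ singular values that are at least $\eta\omega_j/2$. By \eqref{eq:noise} and (G3),
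$$\Prob\{|JX_0|\le n^{O(1)}\omega_{j+1}\}\le(n^{O(1)}\eta^2)^{rt/200}\le\eta^{rt/200}.$$
Summing over the net and over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:left}
W.h.p.\ every unit vector $\xi\in P_1\oplus\dots\oplus P_r$ with $|J^T\xi|\le\eta^9$ has at least $100c$ components with $|\xi_i|\ge\eta^9$.
\end{lemma}
\begin{proof}
Put $(\nu_1,\nu_2,\nu_3):=(1,\lfloor\lambda\rfloor,100c)$ and $(\omega_1,\omega_2,\omega_3):=(\eta,\eta^3,\eta^9)$. By \eqref{eq:sizes} we have $\nu_{j+1}d=o(\nu_jk)$ for $j=1,2$. Every unit vector has a component of norm at least $\omega_1$. So for some $j\in\{1,2\}$, a counterexample has at least $\nu_j$ components of norm at least $\omega_j$, and fewer than $\nu_{j+1}$ components of norm at least $\omega_{j+1}$.

Choosing the positions of the latter components and using (G4), we see that $\xi$ lies within $n^{O(1)}\omega_{j+1}$ of a member $\xi^0$ of a fixed set of size $(n^{O(1)}/\omega_{j+1})^{\nu_{j+1}d}$. Then $|J^T\xi^0|\le n^{O(1)}\omega_{j+1}$, and $\nu_j$ components of $\xi^0$ have norm at least $\omega_j/2$. By (P5) and Gershgorin's theorem, the $c\times r$ matrix $(\xi_1^0,\dots,\xi_r^0)$ has $\nu_j$ singular values that are at least $\omega_j/4$.

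For a fixed $\xi^0$ of this kind, and given the $y_i^0$, the $k$ columns of $J^T\xi^0$ are independent. By (G3),
$$\Prob\{|J^T\xi^0|\le n^{O(1)}\omega_{j+1}\}\le(n^{O(1)}\omega_{j+1}/\omega_j)^{\nu_jk}\le\omega_{j+1}^{\nu_jk/2}.$$
The union bound over the set tends to zero.
\end{proof}

\subsection{The Smallest Singular Value}
Nets alone cannot treat all vectors when $J$ is square. Instead we show that the smallest singular value has a large gradient wherever it is small. This is the principle behind Wegner's estimate \cite{Weg81}.

\begin{lemma}\label{lem:wegner}
Let $g\mapsto J(g)$ be an affine map from $\R^p$ to the $N\times N'$ matrices, $N\le N'$, and let $\sigma(g):=\sigma_N(J(g))$. Let $0<u\le\beta$. Let $\mathcal E$ be the set of $g$ such that
$$|\nabla_g\langle\xi,J(g)X\rangle|\ge\beta$$
for all unit vectors $\xi,X$ with $|J(g)X|\le\beta$ and $|J(g)^T\xi|\le\beta$. Then for standard Gaussian $g$,
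$$\Prob\{g\in\mathcal E,\ \sigma(g)<u\}\le2pNu/\beta .$$
\end{lemma}
\begin{proof}
Suppose first that $\sigma$ vanishes identically. At almost every $g$ the rank of $J(g)$ is maximal within the family. Choose unit vectors $X\in\ker J(g)$ and $\xi\in\ker J(g)^T$. If the gradient of $\langle\xi,JX\rangle$ were nonzero, then bordering a maximal invertible block by $\xi$ and $X$ would give a minor with nonzero derivative, and the rank would be larger nearby. So $\mathcal E$ is a null set.

Otherwise $\sigma>0$ almost everywhere. The function $f:=\min\{\sigma,u\}$ is Lipschitz. Let $g\in\mathcal E$ be a point of differentiability with $0<\sigma(g)<u$, and let $\xi,X$ be corresponding singular vectors. The function $|J(\cdot)^T\xi|$ is at least $\sigma$, with equality at $g$, so the two have the same gradient at $g$. That gradient is $\nabla\langle\xi,JX\rangle$, and so $|\nabla f(g)|\ge\beta$.

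On a line parallel to a coordinate axis, $\det(JJ^T-v^2I)$ is a polynomial of degree at most $2N$, and it is nonzero for all but finitely many $v$. So $f$ takes almost every value $v\in(0,u)$ at most $2N$ times on this line, and its total variation there is at most $2Nu$. The one-dimensional Gaussian density is at most one, so $\E|\nabla f|\le\sum_j\E|\partial_jf|\le2pNu$. The claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:J}]
Put $\beta:=n^{-3}\eta^{10}\omega_*$, and suppose that the conclusions of Lemmas~\ref{lem:right} and \ref{lem:left} hold. Let $\xi,X$ be unit vectors with $|JX|\le\beta$ and $|J^T\xi|\le\beta$. Let $R$ be the span of the first $100d$ left singular vectors of $X$. By Proposition~\ref{prop:gp} and Lemma~\ref{lem:left}, some index $i$ has both $\sigma_d(\pi_i|_R)\ge\eta$ and $|\xi_i|\ge\eta^9$. Since $\dim P_i=d$, the projection of $\xi_i$ to $R$ has norm at least $\eta^{10}$. Hence
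$$|\nabla_{g_i}\langle\xi,JX\rangle|=n^{-3}|X^T\xi_i|\ge\beta .$$
So, viewing $J$ as an affine function of $g=(g_1,\dots,g_r)$ through \eqref{eq:noise}, we have $g\in\mathcal E$ w.h.p. Apply Lemma~\ref{lem:wegner} conditionally on the $y_i^0$, with $p=rk\le n^4$, $N=rd\le n^3$ and $u=n^{-8}\beta$.
\end{proof}

We can now solve the system \eqref{eq:system}.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
For $X\in\R^{c\times k}$, $u_i\in a_i^\perp$ and $v_i\in b_i^\perp$, put
$$F(X,u,v):=\Big((K+XY)\big((a_i+u_i)\otimes(b_i+v_i)\big)\Big)_{i\le r}\in(\R^c)^r .$$
By (P1) we have $|F(0)|\le n^2\eps$. On the unit ball, the second derivative of $F$ has norm $n^{O(1)}$. The derivative at zero is
$$(X,\tau_1,\dots,\tau_r)\longmapsto(Xy_i+K\tau_i)_{i\le r},\qquad\tau_i\in\mathcal T_i .$$
To reach a prescribed value $(f_i)_i$, first solve $JX=(\pi_if_i)_i$ using Proposition~\ref{prop:J}, and then solve $K\tau_i=f_i-Xy_i$ using (P4). If $d=0$, then $k=0$ and only the second step is needed. So w.h.p.\ there is $\Lambda=\exp(C\lambda^7)$ that bounds both the second derivative and the norm of a right inverse $S$ of $F'(0)$.

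Since $\eps=\exp(-\lambda^8)$, we have $\Lambda^3|F(0)|\le1/4$ for large $n$. On the ball $|f|\le2|F(0)|$, the map $f\mapsto f-F(Sf)$ has derivative of norm at most $\Lambda^3|f|\le1/2$. It is therefore a contraction of this ball into itself, and its fixed point gives a real zero of $F$ of norm at most $2\Lambda n^2\eps$.

The matrices $z_i=(a_i+u_i)\otimes(b_i+v_i)$ obtained in this way solve \eqref{eq:system} and satisfy
\begin{equation}\label{eq:close}
|z_i-x_i|\le\sqrt\eps .
\end{equation}
By (P2) they are linearly independent. As explained in Section~\ref{sec:system}, this proves the theorem.
\end{proof}

\section{Asymptotics of the number of decompositions}\label{sec:count}

Assume now that the format is perfect, so that $\ell=r-k$ and $ck=rd$. We have shown that most samples from \eqref{eq:dpp} lie next to an exact solution. To count solutions, we bound the mass that a single solution can attract. For $x\in\Sg$ let
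$$B(x):=\{x'\in\Sg\mid\langle x,x'\rangle^2\ge1-1/n\}.$$
Note that $\log D\asymp n$.

\begin{lemma}\label{lem:mass}
There is $\chi=D^{-1/2+o(1)}$ such that w.h.p.\ $\mu(B(x_i))\le\chi$ for all $i\le r$.
\end{lemma}
\begin{proof}
For $x=a\otimes b$ and $x'=a'\otimes b'$, put $u:=1-\langle a,a'\rangle^2$ and $v:=1-\langle b,b'\rangle^2$. If $x'\in B(x)$, then $u,v\le1/n$. In this region, the joint density of $(u,v)$ under $dx\,dx'$ is at most
$$Cn\,u^{(m-3)/2}v^{(n-3)/2}\le Cn\binom{m+n-6}{m-3}^{-1/2}(u+v)^{(m+n-6)/2},$$
by the binomial theorem. Moreover, $1-\theta^2\langle x,x'\rangle^2$ is at least $\eps^2$ and at least $(1-1/n)(u+v)$. Since $c=(m+n-6)+(d+4)$, we get
$$Z(x,x')\le C(u+v)^{-(m+n-6)/2}\eps^{-(d+4)}.$$
Therefore
$$\E\int\mu(B(x))\,\mu(dx)\le\chi_0:=Cn\binom{m+n-6}{m-3}^{-1/2}\eps^{-(d+4)}=D^{-1/2+o(1)} .$$
Put $\chi:=n^3\chi_0$. The expected $\mu$-measure of $\{x\mid\mu(B(x))>\chi\}$ is at most $n^{-3}$. The lemma follows from \eqref{eq:transfer} with $q=1$.
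\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We begin with part (2). Call an ordered $r$-tuple of distinct real points of the projective Segre variety a \emph{solution} if its span contains $L$. Call a sample $(x_1,\dots,x_r)$ \emph{successful} if it satisfies the conclusion of Lemma~\ref{lem:mass}, and \eqref{eq:close} holds for representatives $z_i$ of some solution. The sample is successful w.h.p. So, for $(K,Y)$ in a set of probability $1-o(1)$, it is successful with conditional probability at least $1/2$.

Fix such $K$ and $Y$. If a successful sample $(x_i)$ is close to a given solution, then all samples close to that solution lie in $B(x_1)\times\dots\times B(x_r)$. The density in \eqref{eq:dpp} is at most $(2mn)^r/r!$, so this set has probability at most $(2mn\chi)^r/r!$. Hence the number of unordered solutions is at least
$$\tfrac12(2mn\chi)^{-r}=D^{(1/2-o(1))r}.$$
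Each of them gives a real decomposition $T=\sum_{i=1}^rz_i\otimes f_i$. Almost surely the rank of $T$ is at least $r$, so no $f_i$ vanishes. Different unordered solutions therefore give different decompositions.

We turn to part (1). For large $n$, Theorem~\ref{thm:rank} shows that sums of $r$ rank-one tensors are Zariski dense. Since the format is perfect, a general complex tensor has rank $r$ and finitely many decompositions of this length. In each of them the matrices $z_i$ are linearly independent, as otherwise the rank would be smaller. The annihilator of their span is a $c$-dimensional subspace of the $(c+k)$-dimensional annihilator of the slices. Choose a basis $(K,Y)$ of the latter such that each of these finitely many subspaces is the row space of $K+XY$ for some $X\in\C^{c\times k}$. This $X$ is unique.

Every decomposition now gives a solution of \eqref{eq:system} in $\C^{c\times k}\times(\C\mathrm P^{m-1}\times\C\mathrm P^{n-1})^r$. The solution is isolated, because nearby solutions also have independent $z_i$ and hence are decompositions. The system has $rc=ck+rs$ equations, and $c$ of them have degree one in each of $X$, $a_i$ and $b_i$. By the multihomogeneous B\'ezout theorem \cite[Chapter 8]{SW05}, the number of isolated solutions is at most the coefficient of $h^{rd}\prod_i\alpha_i^{m-1}\beta_i^{n-1}$ in $\prod_{i=1}^r(h+\alpha_i+\beta_i)^c$. This coefficient is $\binom cd^rD^r$. By \eqref{eq:sizes} we have $\log\binom cd=o(n)$, so it equals $D^{(1+o(1))r}$.
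\end{proof}

\end{document}
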